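# Strong equivalence of qualitative optimization problems with hidden atoms and arbitrary rank sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faber, Truszczyński and Woltran characterized strong equivalence of qualitative optimization problems under three assumptions: contexts may use every atom, every atom is observed, and the ranks available to contexts form an interval. We remove all three from their main theorem. The general criterion is a parity game, and for explicitly listed outcomes the problem is polynomial-time equivalent to solving parity games. When all context atoms are observed, the criterion becomes a simple invariant. We also determine the exact complexity for both semantics and both kinds of context. In particular, strong equivalence of answer-set optimization problems with hidden atoms is coNEXP-complete, whereas the corresponding problem without preferences is $\Pi^P_4$-complete.

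## 1. Setting, known results and new results

### 1.1 Definitions

We use the formalism of [8], which extends [1], over a finite set $U$ of atoms. An *optimization problem* $P=(P^g,P^s)$ consists of a propositional theory $P^g$, the *generator*, and a *selector* $P^s$. A selector is a finite set of rules
$$\phi_1>\dots>\phi_k\xleftarrow{\,j\,}\psi ,$$
where $j\ge1$ is the *rank*. The set $\mu(P)$ of *outcomes* consists of the classical models of $P^g$ (CO semantics) or of its answer sets (ASO semantics). A model $Y$ of a theory is an answer set if no pair $(X,Y)$ with $X\subsetneq Y$ satisfies the theory in the logic of here-and-there (HT).

The *degree* $v_I(r)$ of a rule in $I\subseteq U$ is the least $l$ with $I\models\psi\wedge\phi_l$, or $1$ if there is none. Let $d_P(I,J)$ be the least rank of a rule of $P$ whose degrees in $I$ and $J$ differ. If there is none, then $d_P(I,J)=\infty$ and $I,J$ *tie*.

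We say that $J$ *dominates* $I$, written $J>^PI$, if $d=d_P(I,J)$ is finite and $v_J(r)\le v_I(r)$ for all rules of rank $d$. The relation $\ge^P$, "dominates or ties", is a preorder. The set of *optimal* outcomes, those dominated by no outcome, is $\pi(P)$. Unions of problems are componentwise. The problems $P_{<d}$ and $P_{\le d}$ retain only rules of the indicated ranks. A problem is *simple* if all its ranks are $1$.

Fix a **context alphabet** $A\subseteq U$, an **output alphabet** $B\subseteq U$, and a set $K$ of ranks. There are two modes.

* In *selector mode*, a context is $(\emptyset,S)$, where $S$ is a selector over $A$ with ranks in $K$.
* In *combined mode*, a context is $(T,S)$, where $S$ is as above and $T$ is any theory over $A$.

Write $I_B=I\cap B$, and extend this notation to families of sets. Define $P\sqsubseteq Q$ to mean
$$\pi(P\cup R)_B\subseteq\pi(Q\cup R)_B\quad\text{for every context }R.$$
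Write $P\equiv Q$ if $P\sqsubseteq Q\sqsubseteq P$. A context $R$ *separates at* $I$ if $I\in\pi(P\cup R)$ and $I_B\notin\pi(Q\cup R)_B$. Combined mode with $K=\emptyset$ covers the generator-only contexts of [8].

The alphabets are needed as soon as a rewriting uses an auxiliary atom. For example, the CO problems $(\emptyset,\{a\wedge b>\top\})$ and $(\{h\leftrightarrow a\wedge b\},\{h>\top\})$ are not strongly equivalent in the sense of [8]. They are equivalent for $A=B=\{a,b\}$.

### 1.2 Best previous results

The main theorem of Faber, Truszczyński and Woltran is the following.

**Theorem ([8]).** *Let $A=B=U$ and $K=[i,j]$. In selector mode, $P\equiv Q$ if and only if:*

1. *$\pi(P_{<i})=\pi(Q_{<i})=:V$;*
2. *$>^P$ and $>^Q$ agree on $V$;*
3. *for all $I,J\in V$, the values $d_P(I,J)$ and $d_Q(I,J)$ are equal, or both at most $i$, or both greater than $j$.*

Under the same assumptions they treat combined mode and obtain the first row of the table below. Their later paper [9] derives characterizations of strong equivalence from abstract postulates.

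Restricted alphabets and projection have been studied for programs *without* preferences [5, 7, 12]. For disjunctive programs, Eiter, Tompits and Woltran [7] showed that the problem with arbitrary $A,B$ is $\Pi^P_4$-complete. I know of no earlier characterization or complexity classification for qualitative optimization problems with restricted alphabets or projection.

### 1.3 New results

Call selector mode (under either semantics) and combined CO mode the *filtering cases*. In these cases a context generator can only delete outcomes.

**Theorem A.** *In the filtering cases, for all $A,B,K$, some context separates at $I\in\mu(P)$ if and only if Even wins the parity game $G(I)$ of Section 3. Hence $P\sqsubseteq Q$ if and only if Odd wins all these games.*

**Theorem B.** *In the filtering cases with $A\subseteq B$, $P\equiv Q$ if and only if $P$ and $Q$ have the same minimal profiles, as defined in Section 4.*

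The theorem of [8] quoted above is a special case (Corollary 3).

**Theorem C.** *Deciding $P\equiv Q$ is complete for the following classes. The input includes $U,A,B$, and $K$ as a finite union of intervals.*

| | CO, selector | CO, combined | ASO, selector | ASO, combined |
|---|---|---|---|---|
| $A=B=U$, interval $K$ (known [8]) | $\Pi^P_2$ | coNP | $\Pi^P_3$ | coNP |
| $B=U$ | $\Pi^P_2$ | $\Pi^P_2$ | $\Pi^P_3$ | $\Pi^P_4$ |
| $A\subseteq B$ | $\Pi^P_4$ | $\Pi^P_4$ | $\Pi^P_5$ | coNEXP |
| arbitrary $A,B$ | EXP | EXP | EXP | coNEXP |

*In the last three rows, hardness holds for simple problems with $K=\{1\}$, and in combined mode also with $K=\emptyset$. In the row $A\subseteq B$ it holds with $A=B$.*

**Theorem D.** *For CO problems whose generators are given as lists of models, non-equivalence in either mode is polynomial-time many-one equivalent to deciding the winner of a parity game.*

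Theorem A does not cover combined ASO mode. By Theorem C, that mode has no criterion checkable in exponential time unless EXP = NEXP.

## 2. A normal form for contexts

The first lemma reformulates the composition lemma of [8].

**Lemma 1.** *Let $d=d_P(I,J)$.*

* *If $J>^PI$, then $J>^{P\cup R}I$ if and only if $J\ge^{R_{\le d}}I$.*
* *Otherwise, $J>^{P\cup R}I$ if and only if $J>^{R_{<d}}I$.*

*Proof.* Let $e=d_R(I,J)$. If $e<d$, both sides of each equivalence say $J>^RI$. If $e>d$, both sides are true in the first case and false in the second. If $e=d$, both sides say $J>^RI$ in the first case and are false in the second. ∎

Fix $P$ and $Q$. Partition the positive integers into the singletons $\{r\}$, for ranks $r$ occurring in $P$ or $Q$, and the maximal intervals of the remaining integers. Let $K_1<\dots<K_m$ be the nonempty intersections of these parts with $K$. If $n$ ranks occur, then $m\le2n+1$.

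With $d=d_P(I,J)$, define the **threat** of $J$ to $I$ by
$$
p_P(J,I)=\begin{cases}
2\,|\{h:K_h\subseteq[1,d]\}| &\text{if }J>^PI,\\
2\,|\{h:K_h\subseteq[1,d)\}|-1&\text{otherwise.}
\end{cases}
$$
Define $p_Q$ in the same way. Threats lie in $\{-1,\dots,2m\}$, and $p_P(I,I)=2m-1$.

For $x,y\in\mathbb N^m$ and $0\le h\le m$, let $x|_h$ be the prefix of length $h$, and put
$$x\rhd_{2h}y\iff x|_h\le_{\rm lex}y|_h,\qquad x\rhd_{2h-1}y\iff x|_h<_{\rm lex}y|_h .$$
Thus $\rhd_0$ always holds and $\rhd_{-1}$ never holds. These relations increase along the order
$$-1\prec1\prec3\prec\dots\prec2m-1\prec2m\prec\dots\prec2\prec0,$$
which is the reward order used for parity games [13]. Let $p\mapsto\bar p$ exchange $2h-1$ and $2h$. Then
$$\text{not }x\rhd_p y\iff y\rhd_{\bar p}x.\tag{1}$$

**Lemma 2.** *Consider the statement*
$$J>^{P\cup R}I\iff\rho(J_A)\rhd_{p_P(J,I)}\rho(I_A)\tag{2}$$
*together with its analogue for $Q$.*

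(a) *For every $\rho:2^A\to\mathbb N^m$ there is a context selector $S_\rho$ with $m$ rules such that (2) holds for all $I,J$ whenever $R^s=S_\rho$.*

(b) *For every context $R$ and every $a\subseteq A$ there is $\rho$, with entries at most $2^{|A|}$, such that "$\Rightarrow$" in (2) always holds and "$\Leftarrow$" holds when $I_A=a$.*

*Proof.* (a) For each $h$, take a rule $\phi_0>\phi_1>\cdots$ with body $\top$ and rank $\min K_h$, where $\phi_l$ defines $\{b\subseteq A:\rho_h(b)=l\}$. Its degree in $I$ is $\rho_h(I_A)+1$. For $d=d_P(I,J)$, each $K_h$ lies inside or outside $[1,d]$, and likewise for $[1,d)$. So Lemma 1 gives (2).

(b) The rules of $R$ with ranks in $K_h$ define a preorder on $2^A$. List its tie classes as follows: first those dominating $a$, then the class of $a$, then the rest. Within the first and last groups, put dominating classes before the classes they dominate. By transitivity, the whole list respects domination. Let $\rho_h(b)$ be the index of the class of $b$.

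For these rules, $c$ ties with $b$ exactly when $\rho_h(c)=\rho_h(b)$. If $c$ dominates $b$, then $\rho_h(c)<\rho_h(b)$, and the converse holds for $b=a$.

Let $R'$ consist of the rules with ranks in $K_1\cup\dots\cup K_h$. Looking at the first coordinate where $\rho(c)$ and $\rho(b)$ differ gives
$$c\ge^{R'}b\ \Rightarrow\ \rho(c)\rhd_{2h}\rho(b),\qquad c>^{R'}b\ \Rightarrow\ \rho(c)\rhd_{2h-1}\rho(b),$$
with converses for $b=a$. Now apply Lemma 1. ∎

In particular, suppose $(T,S)$ separates at $I$, and take $\rho$ from (b) with $a=I_A$. Then $(T,S_\rho)$ also separates at $I$, because $I$ stays undominated and dominated outcomes stay dominated. This holds under both semantics.

In the filtering cases, a context generator acts through its set $D\subseteq2^A$ of models:
$$\mu(P\cup R)=\{J\in\mu(P):J_A\in D\}.$$
In selector mode $D=2^A$. In combined CO mode every $D$ is possible.

## 3. The general characterization

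Fix $I\in\mu(P)$ and put $a=I_A$. The *position* of an outcome $J$ is $J_A$. The game $G(I)$ is played on the positions of the outcomes of $P$ and $Q$, starting at $a$. At position $b$, Odd chooses one of three kinds of move.

* **(Q)** Odd picks $I'\in\mu(Q)$ with $I'_A=b$ and $I'_B=I_B$. Even answers with some $J'\in\mu(Q)$. Play moves to $J'_A$ with priority $p_Q(J',I')$.
* **(P)** Odd picks $J\in\mu(P)$ with $J_A=b$. Play moves to $a$ with priority $\overline{p_P(J,I)}$.
* **(0)** With priority $0$, Odd stays at $b$ or, in selector mode, moves to any position.

Even wins if priority $-1$ never occurs and the least priority occurring infinitely often is even. Subdividing moves and sending priority $-1$ to a losing sink makes this an ordinary parity game.

We use two standard facts [14]. In a finite parity game, every vertex is won by one of the players, and each player has a positional strategy that wins on that player's entire winning region. A game with $N$ vertices and $k$ priorities can be solved in time $N^{O(k)}$.

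The proof identifies separating contexts with progress measures in the sense of Jurdziński [10].

**Proof of Theorem A.** Suppose $R$ separates at $I$. Let $D$ be the model set of $R^g$, so $a\in D$. Take $\rho$ from Lemma 2(b) for $a$. We claim that Even can keep the play in $D$ so that every move $b\to c$ of priority $p$ satisfies
$$\rho(c)\rhd_p\rho(b).\tag{3}$$

In a (Q)-move, $I'$ is an outcome of $Q\cup R$ that is not optimal. Even answers with an outcome of $Q\cup R$ dominating it, and Lemma 2(b) gives (3). In a (P)-move, $J$ is an outcome of $P\cup R$ that does not dominate $I$. The converse in Lemma 2(b), together with (1), gives (3). The (0)-moves stay in $D$ and satisfy (3) trivially.

By (3), priority $-1$ never occurs. Suppose the least priority occurring infinitely often were $2h-1$. Then $\rho(\cdot)|_h$ would eventually be lexicographically nonincreasing along the play, and would decrease infinitely often. This is impossible, so Even wins.

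Conversely, fix a positional winning strategy $I'\mapsto\sigma(I')$ for Even. Let $H$ be the graph of positions and moves reachable from $a$ under $\sigma$. It has no edge of priority $-1$ and no cycle whose least priority is odd.

For $b$ in $H$, consider the walks from $b$ that use only priorities at least $2h-1$. Let $\rho_h(b)$ be the largest number of edges of priority $2h-1$ on such a walk. This is finite, since repeating such an edge would produce a forbidden cycle. Put $\rho=0$ outside $H$.

If an edge $b\to c$ has priority $2h-1$ or $2h$, then $\rho_g(b)\ge\rho_g(c)$ for all $g\le h$. If its priority is $2h-1$, then also $\rho_h(b)>\rho_h(c)$. So every edge of $H$ satisfies (3).

Let $R$ have selector $S_\rho$. In combined mode, let its generator define the vertex set of $H$. In selector mode, $H$ already contains every position. In both modes, an outcome survives in the context exactly when its position is in $H$. In particular $I$ survives.

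By the (P)-edges, (1) and Lemma 2(a), no surviving outcome of $P$ dominates $I$. By the (Q)-edges, every surviving $I'\in\mu(Q)$ with $I'_B=I_B$ is dominated by the surviving outcome $\sigma(I')$. Thus $R$ separates at $I$. ∎

## 4. When all context atoms are observed

Assume $A\subseteq B$ and a filtering case. For $I\in\mu(P)$ and $b\subseteq A$, put
$$\tau^P_I(b)=\max\nolimits_{\prec}\bigl(\{-1\}\cup\{p_P(J,I):J\in\mu(P),\ J_A=b\}\bigr).$$
Call $I$ *viable* if $\tau^P_I(I_A)$ is odd and, in selector mode, $\tau_I^P$ never takes the value $0$. Since $p_P(I,I)=2m-1$, viability implies $\tau^P_I(I_A)=2m-1$.

The **profiles** of $P$ are the pairs $(I_B,\tau^P_I)$ with $I$ viable. Profiles with the same first component are ordered pointwise by $\preceq$. Other profiles are incomparable.

**Proof of Theorem B.** We prove the following statement.

> $(*)$ $P\sqsubseteq Q$ if and only if every viable $I\in\mu(P)$ has some $I'\in\mu(Q)$ with $I'_B=I_B$ and $\tau^Q_{I'}\preceq\tau^P_I$.

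Such an $I'$ is automatically viable. There are finitely many profiles, so $(*)$ in both directions gives the theorem.

Put $a=I_A$. Let $R$ be a context with model set $D$, and let $\rho$ satisfy (2) for all dominated candidates with position $a$. Lemma 2(b) always provides such a $\rho$. Because the relations $\rhd_p$ are nested,
$$I\in\pi(P\cup R)\iff a\in D\text{ and no }b\in D\text{ has }\rho(b)\rhd_{\tau^P_I(b)}\rho(a).\tag{4}$$
If $I'\in\mu(Q)$ and $I'_B=I_B$, then $I'_A=a$. So the same criterion applies to $I'$, with $\tau^Q_{I'}$.

Suppose the condition in $(*)$ holds and $I\in\pi(P\cup R)$. For even $p$ the relation $\rhd_p$ is reflexive, and $\rhd_0$ always holds. Hence (4) shows that $I$ is viable. The corresponding $I'$ satisfies (4) by nesting, so $I_B\in\pi(Q\cup R)_B$.

Conversely, suppose $P\sqsubseteq Q$, and let $I$ be viable with $\tau=\tau^P_I$. Put $D=\{b:\tau(b)\ne0\}$. This set contains $a$, and equals $2^A$ in selector mode. Obtain $\rho(b)$ from $(1,\dots,1)$ as follows:

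* if $\tau(b)=2h-1$ with $h<m$, change coordinate $h+1$ to $0$;
* if $\tau(b)=2h$ with $h\ge1$, change coordinate $h$ to $2$;
* otherwise change nothing.

Then $\rho(a)=(1,\dots,1)$, and for every $b\in D$,
$$\rho(b)\rhd_p\rho(a)\iff p\succ\tau(b).$$
By (4), $I$ is optimal in the context given by $D$ and $S_\rho$. So some $I'\in\mu(Q)$ with $I'_B=I_B$ is optimal there too. By (4) again, $\tau^Q_{I'}\preceq\tau$ on $D$. Outside $D$ this inequality is automatic, as $0$ is $\prec$-greatest. ∎

**Corollary 3.** *Let $A=B=U$, $K\neq\emptyset$ and $i=\min K$. In selector mode, $P\equiv Q$ if and only if conditions 1 and 2 of Section 1.2 hold and, for all $I,J\in V$,*
$$K\cap[1,d_P(I,J))=K\cap[1,d_Q(I,J)),$$
*with the same equality for closed intervals whenever $J>^PI$.*

*Proof.* Threat $0$ means domination at a rank below $i$. So the viable outcomes of $P$ form $\pi(P_{<i})$. If $I$ is viable and an outcome $J$ has $p_P(J,I)\ne-1$, then $d_P(I,J)\ge i$, so $J$ is viable too. Thus $\tau^P_I=-1$ outside $\pi(P_{<i})$.

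By $(*)$, equivalence therefore means that the viable sets coincide and that $p_P=p_Q$ on them. Writing out this equality for $(I,J)$ and $(J,I)$ gives the stated conditions. ∎

For $K=[i,j]$, the displayed equality is condition 3 of [8]. The closed version then follows, because domination within $V$ occurs only at ranks at least $i$.

A general rank set cannot be handled one interval at a time. Take outcomes $\{o\},\{x\},\{y\}$ and the rule $o>\top$ at rank 1. Add $x>\top$ at rank 3 to get $P$, and at rank 4 to get $Q$. By Corollary 3, these problems are equivalent for $K=\{1\}$ and for $K=\{3\}$, but not for $K=\{1,3\}$.

## 5. Upper bounds

### 5.1 Filtering cases

Threats are computable in polynomial time. Each game $G(I)$ has $2^{O(|U|)}$ vertices and $O(m+1)$ priorities, and can be built in exponential time. Theorem A therefore gives membership in EXP.

If outcomes are listed, there are polynomially many games for the two inclusions, each of polynomial size. Letting Even choose among them reduces non-equivalence to a single parity game. This is one direction of Theorem D.

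For $A\subseteq B$, condition $(*)$ says that each $I\in\mu(P)$ is non-viable or satisfies
$$\exists I'{\in}\mu(Q)\ \forall J'{\in}\mu(Q)\ \exists J{\in}\mu(P):\quad I'_B=I_B\ \wedge\ \Bigl(p_Q(J',I')=-1\ \vee\ \bigl(J_A=J'_A\wedge p_Q(J',I')\preceq p_P(J,I)\bigr)\Bigr).$$
Non-viability is witnessed by a single outcome. So the condition is in $\Pi^P_4$ relative to an oracle for being an outcome. That test is in P for CO and in coNP for ASO, giving $\Pi^P_4$ and $\Pi^P_5$. If $B=U$, then $I'=I$ and the universal quantifiers merge, giving $\Pi^P_2$ and $\Pi^P_3$.

### 5.2 Combined ASO mode

Let $\mathrm{HT}(T)$ be the set of HT-models of $T$ over $A$. By Cabalar and Ferraris [2], a set $M$ of pairs $(c,b)$ with $c\subseteq b\subseteq A$ has this form if and only if $(c,b)\in M$ implies $(b,b)\in M$. For a theory $\Gamma$, put
$$H_\Gamma(Y)=\{(X_A,Y_A):X\subsetneq Y,\ (X,Y)\models\Gamma\}.$$
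By definition, $Y$ is an answer set of $\Gamma\cup T$ if and only if
$$Y\models\Gamma,\qquad (Y_A,Y_A)\in \mathrm{HT}(T),\qquad H_\Gamma(Y)\cap \mathrm{HT}(T)=\emptyset.\tag{5}$$

To certify non-equivalence, guess $\mathrm{HT}(T)$ and the map $\rho$ of Lemma 2(b), and compute the optimal outcomes using (5) and (2). This takes nondeterministic exponential time, so equivalence is in coNEXP.

Now let $B=U$, and suppose $R=(T,S)$ separates at $I$. Either $I\notin\mu(Q\cup R)$, or some $J\in\mu(Q\cup R)$ dominates $I$ in $Q\cup R$. Define
$$M=\{(c,b):b\in\{I_A,J_A\},\ c\subseteq b\}\setminus\bigl(H_{P^g}(I)\cup H_{Q^g}(J)\bigr),$$
omitting the terms involving $J$ in the first case.

By (5), $M$ contains every member of $\mathrm{HT}(T)$ whose second component is one of the listed $b$, including $(b,b)$. Hence $M=\mathrm{HT}(T')$ for some $T'$. Again by (5), replacing $T$ by $T'$ creates no new outcome on either side. It retains $I$ for $P$ and, in the second case, $J$ for $Q$. So $(T',S)$ still separates at $I$.

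At most two positions now survive. We may therefore replace $S$ by $S_\rho$ with all entries of $\rho$ in $\{0,1\}$, and only the values at these positions matter.

Such a context has a polynomial-size description: the case, $I$, $J$ and at most two vectors. Given the description, membership in $M$ is in coNP. By (5), being an outcome is in $\Pi_2^P$, so being optimal is in $\Pi^P_3$. We guess the description and use a $\Sigma^P_3$ oracle to check that $M$ contains the pairs $(b,b)$ and that the context separates at $I$. Thus equivalence is in $\Pi^P_4$.

## 6. Lower bounds

Write $[\phi]$ for the rank-1 rule $\phi>\top$ with body $\top$. For a set $X$ of atoms and an atom $t$, let
$$\mathrm{sep}(X)=\{[\ell]:\ell\text{ a literal over }X\},\qquad \mathrm{sep}_t(X)=\{[t\wedge\ell]:\ell\text{ a literal over }X\}.$$
In the presence of $\mathrm{sep}(X)$, outcomes that differ on $X$ are incomparable in every context. The selector $\mathrm{sep}_t(X)$ does the same for outcomes containing $t$. We call an outcome a *top* if it contains the distinguished atom $t$, and a *base* otherwise.

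In Sections 6.2–6.5, problems are simple and $K=\{1\}$; in combined mode $K=\emptyset$ is also allowed. Given a context $R$ and a position $a$, call $b$ *active for $a$* if $b\models R^g$ and $b\ge^Ra$. If $J>^PI$ and both are outcomes of $P\cup R$, then $J$ dominates $I$ in $P\cup R$ exactly when $J_A$ is active for $I_A$.

In the filtering cases, any set of positions containing $a$ can be made the active set. If $\chi$ defines the set, use the rule $[\chi]$ or, in combined CO mode, the generator $\{\chi\}$.

### 6.1 A saturation lemma

We adapt the saturation technique of Eiter and Gottlob [6]. Let $V,Z,W$ be disjoint sets of atoms, and let $\alpha(V)$ and $\eta(V,Z,W)$ be formulas. For $v\subseteq V$, put
$$N(v)=\{z\subseteq Z:\exists w\subseteq W\ \eta(v,z,w)\}.$$
Introduce new atoms $e$ and $\bar u$ for $u\in Z\cup W$. Let $F$ consist of $Z$, $W$ and all the new atoms. Put $Z^*=Z\cup\{\bar u:u\in Z\}$ and $\hat z=z\cup\{\bar u:u\in Z\setminus z\}$. Define $\hat w$ likewise.

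**Lemma 4.** *One can construct in polynomial time a theory $\Gamma(\alpha,\eta)$ with the following property. For every theory $T$ over $V\cup Z^*$, the answer sets of $\Gamma(\alpha,\eta)\cup T$ are exactly the sets $v\cup F$ such that $v\models\alpha$, $v\cup Z^*\models T$, and*
$$N(v)\subseteq E_T(v):=\{z:(v\cup\hat z,\,v\cup Z^*)\not\models T\}.$$
*If $Z\ne\emptyset$, then for every $E\subseteq2^Z$ there is a theory $T$ over $Z^*$, true in $Z^*$, with $E_T(v)=E$ for all $v$.*

*Proof.* Let $\theta$ be the negation normal form of $\neg\eta$, with $\neg u$ replaced by $\bar u$ for $u\in Z\cup W$. Let $\Gamma$ consist of $\alpha$, $\neg\neg e$, $\theta\to e$, the formulas $x\vee\neg x$ for $x\in V$, and
$$u\vee\bar u,\qquad u\wedge\bar u\to e,\qquad e\to u\wedge\bar u\qquad(u\in Z\cup W).$$
Its classical models are the sets $Y=v\cup F$ with $v\models\alpha$.

Suppose $(X,Y)\models\Gamma$ and $X\subsetneq Y$. The formulas $x\vee\neg x$ force $X\cap V=v$. We have $e\notin X$, since otherwise $X=Y$. Hence $X=v\cup\hat z\cup\hat w$ for some $z,w$. A pair of this form satisfies $\Gamma$ exactly when $\theta$ fails in $X$, that is, when $\eta(v,z,w)$ holds. It satisfies $T$ exactly when $z\notin E_T(v)$. This proves the first claim.

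For the second, take $T=\{\bigwedge\hat z\to\bigwedge Z^*:z\in E\}$. ∎

Taking $Z=T=\emptyset$ shows that any family $\{v:\forall w\,\psi(v,w)\}$ is the family of answer sets of a polynomial-size theory, apart from extra atoms that are always true.

### 6.2 Filtering cases with $B=U$

Let $\Phi=\forall X_1\exists X_2\,\varphi$. Put $V=X_1\cup X_2\cup\{s,t\}$ and $A=X_1\cup\{t\}$. Both problems have as outcomes the base $\emptyset$ and all tops satisfying $s\vee\varphi$. Set
$$Q^s=\mathrm{sep}_t(V),\qquad P^s=Q^s\cup\{[\neg s]\}.\tag{6}$$

Tops are never dominated. In $Q$, every top dominates the base. In $P$, the tops without $s$ dominate it, while the tops with $s$ do so in no context.

Thus $P\not\equiv Q$ exactly when some context retains the base and activates the position of some top, but of no top without $s$. This is possible exactly when some $x_1$ has no $x_2$ satisfying $\varphi$. So $P\equiv Q$ if and only if $\Phi$ is true, which gives $\Pi^P_2$-hardness.

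In ASO selector mode, Lemma 4 lets us replace $\varphi$ by $\forall X_3\,\varphi$. This gives $\Pi^P_3$-hardness.

### 6.3 Filtering cases with $A=B$

Let $\Phi=\forall X_1\exists X_2\forall X_3\exists X_4\,\varphi$, and let $X_2'$ be a copy of $X_2$. Put $A=B=X_1\cup X_2\cup X_3\cup\{t\}$.

The outcomes of $Q$ all contain $s$. They are the bases in which $X_2\cup X_3$ is false, and the tops in which $X_2'$ copies $X_2$.

The problem $P$ has these outcomes, and further ones in which $s$ and $X_2'$ are false. The further outcomes are the bases in which $X_2\cup X_3$ is false, and the tops satisfying $\varphi$. Both problems have the selector
$$\mathrm{sep}(X_1\cup X_2'\cup\{s\})\ \cup\ \mathrm{sep}_t(X_2\cup X_3\cup\{t\}).$$

Tops are never dominated, and they yield the same outputs in $P$ and $Q$. A base is dominated exactly by the tops at active positions that agree with it on $X_1\cup X_2'\cup\{s\}$.

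Fix a base output $x_1$ allowed by the context. Let $E$ be the set of pairs $(x_2,x_3)$ for which $x_1\cup x_2\cup x_3\cup\{t\}$ is active for $x_1$. Then:

* $x_1$ is an optimal output for $Q$ if and only if some $x_2$ occurs in no pair of $E$;
* $x_1$ is an optimal output for $P$ if and only if that holds or no pair of $E$ satisfies $\exists X_4\,\varphi$.

Every $E$ can be realized. Hence $P\not\equiv Q$ if and only if $\exists X_1\forall X_2\exists X_3\forall X_4\neg\varphi$. This gives $\Pi^P_4$-hardness. In ASO selector mode, replacing $\varphi$ by $\forall X_5\,\varphi$ gives $\Pi^P_5$-hardness.

### 6.4 Combined ASO mode with $B=U$

Take $\Phi$ as in Section 6.3. Let $V=X_1\cup X_2\cup\{s,t\}$ and $W=X_4$. Let $Z$ consist of $X_3$ and copies of $X_1,X_2$, so that subsets of $Z$ are triples of assignments. Let $\alpha$ allow the base $\emptyset$ and all tops.

Choose $\eta$, of polynomial size, so that $N(\emptyset)=\emptyset$ and, for a top $v$ with components $x_1,x_2$,
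$$N(v)=\begin{cases}\{(x_1,y,x_3):y\subseteq X_2,\ x_3\subseteq X_3,\ \exists x_4\,\varphi(x_1,y,x_3,x_4)\}&\text{if }s\in v,\\ \{(x_1,x_2,x_3):x_3\subseteq X_3\}&\text{if }s\notin v.\end{cases}$$
Give both problems the generator $\Gamma(\alpha,\eta)$, use the selectors (6), and put $A=Z^*$.

All outcomes have the same position, so context selectors have no effect. Also, $E_T(v)$ does not depend on $v$. By Lemma 4 and the domination analysis of Section 6.2, $P\not\equiv Q$ exactly when some $E\subseteq 2^Z$ includes $N(v)$ for a top with $s$, but for no top without $s$.

It suffices to consider $E=N(v)$ for a top $v$ with $s$. Let $x_1$ be its $X_1$-component. This $E$ includes $N(v')$ for some top $v'$ without $s$ exactly when $\exists X_2\forall X_3\exists X_4\,\varphi$ holds at $x_1$. Thus $P\equiv Q$ if and only if $\Phi$ is true, which gives $\Pi^P_4$-hardness.

### 6.5 Combined ASO mode with $A=B$

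Succinct 3SAT is NEXP-complete [11]. Its input is a circuit that maps each clause index $c\subseteq C$ to the three literals of that clause. Encode literals by subsets of a set $Z$, using one sign bit.

Let $V$ contain $s$, $t$, the atoms of $C$, atoms encoding a literal $\lambda$, and atoms for the circuit's gates. Let $\alpha$ say that if $t$ holds, then the gate values are correct and $\lambda$ occurs in clause $c$. Take $W=\emptyset$, and choose $\eta$ so that
$$N(v)=\begin{cases}\emptyset&\text{if }t\notin v,\\ \{\lambda\}&\text{if }t,s\in v,\\ \{\lambda,\neg\lambda\}&\text{if }t\in v,\ s\notin v.\end{cases}$$
Put $P^g=\Gamma(\alpha,\eta)$, $Q^g=\Gamma(\alpha\wedge s,\eta)$ and $A=B=Z^*\cup\{t\}$. Both selectors are
$$\{[t]\}\cup\mathrm{sep}(\{s\})\cup\mathrm{sep}_s(C).$$
Fix a context with generator $T$. The only possible outputs are $a=Z^*$ and $b=Z^*\cup\{t\}$. Let $E$ be the common value of $E_T(v)$ over all tops $v$.

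Tops are never dominated. If a top without $s$ is an outcome, then adding $s$ gives an outcome of both extended problems. So they agree on the output $b$. They also agree on $a$ if $a\not\models T$, or if $b$ is not active for $a$.

In the remaining case, all bases are outcomes. A base with $s$ and index $c$ is dominated exactly when $E$ contains a literal of clause $c$. A base without $s$, which is present only in $P$, is dominated exactly when $\{\lambda,\neg\lambda\}\subseteq E$ for some $\lambda$ occurring in the formula.

The outputs therefore differ exactly when $E$ meets every clause and contains no such complementary pair. Such an $E$ exists if and only if the formula is satisfiable. By Lemma 4, any such $E$ is realized by a context with empty selector whose generator is true in $a$ and $b$. This proves coNEXP-hardness.

### 6.6 Filtering cases with arbitrary alphabets

We encode parity games. Present a game in rounds. At vertex $v$, Odd chooses $i$, Even chooses $j$, and play moves to $f(v,i,j)$ with priority $g(v,i,j)\in\{1,\dots,2m\}$. Every parity game has this form: shift the priorities by 2, and ignore the choice of the player who does not own $v$. Let $v_0$ be the start vertex.

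Give Even an additional choice in every round, leading to $v_0$ with priority $1$. If Odd previously won from $v_0$, he still does, by restarting his strategy after each such reset. If Even previously won from $v_0$, she now wins from every vertex.

**Construction.** Let $A$ encode vertices, let $B=\{t\}$ with $t\notin A$, and let $K=[1,m]$. Use further atoms $q_1,\dots,q_{2m}$, atoms recording $j$, and a set $L$ of atoms encoding a *key*. The outcomes of $Q$ are:

* for each $(v,i)$, a base with position $v$, key $(v,i)$ and no atom $q_p$;
* for each $(v,i,j)$, a top with position $f(v,i,j)$, key $(v,i)$ and $q_{g(v,i,j)}$ as its only $q$-atom.

The problem $P$ has one further outcome, a base $I_0$ with position $v_0$ and a new key. Both selectors consist of $\mathrm{sep}(L)$ and the rules

* $q_{2h}>\top$ at rank $h$, for $1\le h\le m$;
* $\neg q_{2h-1}>\top$ at rank $h+1$, for $1\le h<m$.

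**Correctness.** The outcome $I_0$ is incomparable with all others in every context. So $P\not\equiv Q$ exactly when some context separates at $I_0$. By Theorem A, this means that Even wins $G(I_0)$.

Here $K_h=\{h\}$. The threat to the base $(v,i)$ is $g(v,i,j)$ from the top $(v,i,j)$, is $2m-1$ from itself, and is $-1$ from every other outcome.

At a reachable position, a positional winning strategy for Even in $G(I_0)$ never answers with threat $-1$. Nor does it answer with the base itself, since Odd could repeat that odd loop forever. It therefore wins the given game from $v_0$.

Conversely, suppose Even wins the given game from $v_0$. Take a positional strategy that wins from every vertex. Its graph has no cycle with odd least priority. The additional (P)- and (0)-moves of $G(I_0)$ have priority $0$, apart from one loop of priority $2m$ at $v_0$. They create no such cycle, so Even wins $G(I_0)$.

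For an explicit game, this construction is polynomial. This completes the proof of **Theorem D**. ∎

**EXP-hardness.** EXP equals alternating polynomial space [4]. Take an alternating polynomial-space machine with binary branching that halts on all branches. Use its configuration game, with loops at halting configurations and at malformed strings. Give priority $1$ to loops at rejecting configurations and priority $2$ to all other moves, and then add the resets. Here $m=1$, and Even wins from the initial configuration exactly when the machine accepts.

The functions $f,g$ have polynomial-size circuits. Recording their gate values in extra atoms gives polynomial-size generators for $P$ and $Q$. These problems are simple, and $K=\{1\}$. For ASO selector mode, add $x\vee\neg x$ for every atom, so that answer sets and classical models coincide.

Finally, consider the same instance in combined CO mode with $K=\emptyset$. The threats $2$ and $1$ become $0$ and $-1$. All (P)- and (0)-moves have priority $0$, and they either stay in place or return to $v_0$. So Even wins $G(I_0)$ exactly when she can avoid the original priority $1$ forever from $v_0$. This again means that the machine accepts.

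Together with Section 5, this completes the proof of **Theorem C**. ∎

**Remark.** By Theorem D and [3], equivalence for listed outcomes is decidable in quasipolynomial time. A recent preprint [15] reports polynomial-time algorithms for parity games, and Theorem D transfers any such algorithm to this problem. None of the proofs above depends on that preprint.
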